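\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,bm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\vec}[1]{\bm{#1}}

\title{Online Nash Welfare Maximization with Optimal Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When $T$ divisible items arrive online and must be allocated immediately and irrevocably to $N$ agents with additive utilities, no algorithm is $o(N)$-competitive for the Nash welfare.
Earlier algorithms avoid this barrier using predictions or assumptions on the instance, and their competitive ratios in the adversarial model are logarithmic.
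We show that a small amount of reallocation removes the need for both.
For any $\gamma>0$ and any instance, our algorithm gives \emph{every agent}, at all times, a $\frac{1}{1+\gamma}$ fraction of its utility in the Nash welfare maximizing allocation.
The total amount of any item that it ever moves is $O(\frac{1}{\gamma}\log\frac{NT(1+\gamma)}{\gamma})$ times the item's supply, regardless of the agents' values.
We prove matching lower bounds, which hold even for algorithms that know the future.
In particular, for $T\ge N$ and amortized recourse $r\ge1$, the optimal competitive ratio is $\Theta(1+\min\{N,\log T\}/r)$.
An algorithm that never takes anything back, but may keep items in stock, can achieve ratio $\Theta(\min\{N,\log T\})$ and no better.
The algorithm with recourse extends to indivisible items, with an additive loss of a few items per agent.
\end{abstract}

\section{Introduction}
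\label{sec:introduction}

Imagine being in charge of the shared hardware of a research institute.
New equipment is delivered every now and then, and the research groups value it differently: one needs storage, another needs graphics cards, and a third can use almost anything.
Each delivery can be shared in any proportions, so we regard it as a \emph{divisible} item, and we take the groups' utilities to be \emph{additive}.
Who should get what?

A standard answer is to maximize the \emph{Nash welfare}, the geometric mean of the utilities.
The resulting allocation is efficient and envy-free, and it does not depend on the units in which a group reports its values~\cite{EG59,Varian74}.
Unfortunately, the answer keeps changing as deliveries arrive.

\begin{example}
\label{ex:flip}
Alice and Bob share $100$ disks, and both value each disk at $1$.
A machine arrives that is worth $100$ to Alice and nothing to Bob.
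The optimal allocation now gives all disks to Bob.
Next comes a machine worth $200$ to Bob alone, and all disks should go to Alice.
After that, machines worth $200$ arrive for Alice and Bob in turn, and each one sends all $100$ disks to the other side.
\end{example}

One extreme is to follow the optimum exactly.
As the example shows, this may move a constant fraction of all items after every arrival.

The other extreme is the classical online model, where every item is allocated on arrival and never moved.
Banerjee, Gkatzelis, Gorokh, and Jin~\cite{BGGJ22} proved that the \emph{competitive ratio} is then $\Omega(N)$ for $N$ agents, which is no better than splitting everything equally.
They obtained ratio $O(\log N)$ given predictions of each agent's value for the set of all items.
Huang, Li, Shu, and Wei~\cite{HLSW23} asked what can be done without predictions.
They gave polylogarithmic ratios for instances in which these total values, or the agents' optimal utilities, are within a bounded factor of each other.
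Both papers show that a nearly logarithmic loss is unavoidable in their settings.
Moreover, their guarantees concern the geometric mean.
An individual agent may lose a factor $\Omega(\sqrt N)$ even if the predictions are exact (Lemma~\ref{lem:sqrt}).

In the institute, neither extreme is realistic.
Hardware can be reassigned, although doing so is disruptive and should be rare.
The amount of reassignment is called the \emph{recourse} of an algorithm.
How much recourse is needed to stay close to the optimum, with no predictions and no assumptions on the values?

\subsection{Our Contribution}

We determine the tradeoff between the competitive ratio and the recourse.
Let $T$ be the number of items.
In this overview we assume $T\ge N$ and write $\Lambda=\min\{N,\log T\}$.

Our main result is an algorithm with a guarantee for each agent (Theorem~\ref{thm:recourse}).
Given $\gamma>0$, it ensures after every arrival that each agent has at least a $\frac1{1+\gamma}$ fraction of its utility in the current Nash welfare maximizing allocation.
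We call such an algorithm \emph{individually} $(1+\gamma)$-competitive.
Its allocation is also envy-free up to a factor $1+\gamma$.
For $\gamma\ge 1/T$, the total amount of each item that it moves is $O(\log T/\gamma)$ times the item's supply.
The algorithm is deterministic, does not know $T$, and solves one convex program per arrival.
Thus logarithmic recourse brings the competitive ratio arbitrarily close to $1$, and constant recourse gives a logarithmic ratio to every agent on every instance.

These bounds do not depend on the values.
For comparison, recomputing the allocation whenever the optimal Nash welfare grows by a factor $1+\gamma$ gives no comparable guarantee to an individual agent.
Its recourse also depends on the range of the values, and can be linear in $T$ per item when values grow exponentially.
Such growth is exactly what makes the problem hard without predictions.

The tradeoff is optimal (Section~\ref{sec:lower}).
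With amortized recourse $r\ge1$, the best competitive ratio for the Nash welfare is $\Theta(1+\Lambda/r)$.
For the individual guarantee, the factor $1/\gamma$ is necessary as well.
Both lower bounds hold for randomized algorithms that know the whole instance in advance.

We also consider algorithms that never take anything back, but may keep part of an item in stock and hand it out later.
We call this \emph{deferral}.
The optimal ratio in this model is $\Theta(\Lambda)$, again with a guarantee for each agent (Theorem~\ref{thm:deferral}).
Hence, unless there are exponentially many items, irrevocability alone does not cause the $\Omega(N)$ lower bound.
Finally, we round the algorithm with recourse to handle indivisible items (Theorem~\ref{thm:indivisible}).
Table~\ref{tab:summary} lists the bounds for divisible items.

\begin{table}[t]
\centering
\caption{Bounds for arbitrary instances without predictions, for $T\ge N$ and $\Lambda=\min\{N,\log T\}$. Constant factors are omitted. All the algorithms give individual guarantees. The lower bounds in the first three rows already hold for the Nash welfare. In the last row, $T^{-1/2}\le\gamma\le\frac1{24}$.}
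\label{tab:summary}
\begin{tabular}{llll}
\toprule
Model & Quantity & Algorithm & Lower Bound\\
\midrule
Immediate and irrevocable & ratio & $N$ & $N$ \cite{BGGJ22}\\
Deferral, with $T$ known & ratio & $\Lambda$ & $\Lambda$\\
Recourse $r\ge1$ & ratio & $1+\Lambda/r$ & $1+\Lambda/r$\\
Individual ratio $1+\gamma$ & recourse & $\log T/\gamma$ & $\Lambda/\gamma$\\
\bottomrule
\end{tabular}
\end{table}

The algorithm gives each agent a moving average of its own past optimal bundles.
The average forgets old bundles at a speed set by the growth of that agent's optimal utility.
Different agents therefore average over different periods, and it is not evident that their bundles fit together.
Market prices show that they do.
While an agent buys an item, the item's price falls at least as fast as the agent's utility grows.
After the agent has bought it, the price falls at most that fast.
These two inequalities make the total demand for each item a telescoping sum.

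\subsection{Other Related Works}

Without recourse, Azar, Buchbinder, and Jain~\cite{ABJ10} approximated market equilibria online, with a ratio that depends on the range of each agent's values.
Barman, Khan, and Maiti~\cite{BKM22} and Huang, Lee, Shu, and Wang~\cite{HLSW25} studied $p$-mean welfare when the agents' total values are normalized.
Yang, Liao, Gao, and Kroer~\cite{YLGK24} analyzed simple online algorithms for the Nash welfare under both stochastic and adversarial inputs.

Recourse in fair division has mostly been studied for notions other than the Nash welfare.
Friedman, Psomas, and Vardi~\cite{FPV15} bounded disruptions when agents arrive to share a single resource.
He, Procaccia, Psomas, and Zeng~\cite{HPPZ19} maintained envy-freeness up to one item with few adjustments.
Huang and Teh~\cite{HT26} considered recourse that upgrades the agents' goods, and Amanatidis, Giaconi, Markakis, and Protopapas~\cite{AGMP26} considered reordering buffers.
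We are not aware of earlier tradeoffs between recourse and the competitive ratio for the Nash welfare.

Closest in technique is online matching with recourse.
Bernstein, Holm, and Rotenberg~\cite{BHR19} charged reassignments to the monotone evolution of a balanced fractional solution.
Buchbinder, Gupta, Hathcock, Karlin, and Sarkar~\cite{BGHKS24} recast this argument in terms of market prices.
We borrow the idea of charging to prices.
In those papers buyers arrive and the algorithm follows shortest augmenting paths, whereas here goods arrive and the algorithm averages.
Gupta, Kumar, and Stein~\cite{GKS14} and Krishnaswamy, Li, and Suriyanarayana~\cite{KLS23} studied load balancing with recourse, and our rounding follows their use of slack to obtain short augmenting paths.

Bhattacharya, Buchbinder, Levin, and Saranurak~\cite{BBLS23} showed how to satisfy changing packing and covering constraints approximately, with recourse within a logarithmic factor of the best offline recourse.
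Our individual guarantee can be written with such constraints.
Their theorem does not bound the offline recourse itself, and it loses a factor that our matching bounds avoid.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Nash Welfare Maximization}

There are $N$ agents and $T$ divisible items, and item $t$ arrives at time $t$.
By rescaling, every item has unit supply.
Agent $i$ has value $v_{it}\ge0$ for the whole of item $t$.
An allocation at time $\tau$ gives each agent $i$ a bundle $\vec x_i=(x_{it})_{t\le\tau}\ge0$, subject to $\sum_i x_{it}\le1$ for every item $t$.
We regard a bundle as containing none of the items that arrive later.
Agent $i$'s utility is $\vec v_i\cdot\vec x_i=\sum_t v_{it}x_{it}$, and the Nash welfare is the geometric mean of the $N$ utilities.

An agent is \emph{active} at time $\tau$ if it has a positive value for one of the first $\tau$ items.
Let $\vec x^*(\tau)$ be an allocation of these items that maximizes the product of the active agents' utilities, and that gives no agent an item for which it has zero value.
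Let $u_i^*(\tau)$ be agent $i$'s utility in it.
These utilities are unique, by strict concavity of the logarithm.
They are positive for active agents and zero for the others, and we let $u^*_i(0)=0$.
The \emph{price} of item $t$ at time $\tau\ge t$ is
\[
    p_t(\tau)=\max_{i\text{ active}}\ \frac{v_{it}}{u_i^*(\tau)}~.
\]
An item that nobody values has price zero and appears in no optimal bundle, so we ignore it in the analysis.

\begin{lemma}[Eisenberg and Gale~\cite{EG59}]
\label{lem:eg}
The allocation $\vec x^*(\tau)$ fully allocates every item with a positive price, and $x^*_{it}(\tau)>0$ only if $v_{it}=p_t(\tau)\,u_i^*(\tau)$.
Consequently, each active agent's bundle has total price $1$, and the prices of all items sum to at most $N$.
\end{lemma}

The next property is known as resource monotonicity (see, e.g., \cite{SS19}).
We include a proof because agents may become active over time.

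\begin{lemma}
\label{lem:monotone}
Each utility $u_i^*(\tau)$ is non-decreasing in $\tau$, and each price $p_t(\tau)$ is non-increasing in $\tau$.
\end{lemma}

\begin{proof}
Let $A$ be the set of agents with $u^*_i(\tau)<u^*_i(\tau-1)$, and suppose that it is not empty.
Let $B$ be the set of items $t\le\tau-1$ with $p_t(\tau)>p_t(\tau-1)$.

If $i\in A$ and $x^*_{it}(\tau-1)>0$, then $p_t(\tau)\ge v_{it}/u^*_i(\tau)>v_{it}/u^*_i(\tau-1)=p_t(\tau-1)$, so $t\in B$.
Hence $B$ is not empty, and $|A|\le\sum_{t\in B}p_t(\tau-1)$ by Lemma~\ref{lem:eg}.

If $t\in B$ and $x^*_{it}(\tau)>0$, then $v_{it}/u^*_i(\tau)=p_t(\tau)>p_t(\tau-1)\ge v_{it}/u^*_i(\tau-1)$, so $i\in A$.
Hence $\sum_{t\in B}p_t(\tau)\le|A|$.
Together the two bounds contradict the definition of $B$.

The claim about prices follows, since every agent with $v_{it}>0$ is active from time $t$ on.
\end{proof}

For an agent $i$ that is active at time $\sigma$, define
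\[
    \rho_i(\sigma)=\frac{u_i^*(\sigma-1)}{u_i^*(\sigma)}\in[0,1]~.
\]
For an inactive agent let $\rho_i(\sigma)=1$.
We use the convention $p_t(t-1)=\infty$.
The following lemma contains the two inequalities mentioned in the introduction.

\begin{lemma}
\label{lem:holder}
If $x^*_{it}(\sigma)>0$, then
\[
    \rho_i(\sigma)\ge\frac{p_t(\sigma)}{p_t(\sigma-1)}
    \qquad\text{and}\qquad
    \frac{u_i^*(\sigma)}{u_i^*(\tau)}\le\frac{p_t(\tau)}{p_t(\sigma)}\quad\text{for all }\tau\ge\sigma~.
\]
\end{lemma}

\begin{proof}
For every $\tau\ge t$ we have $p_t(\tau)\,u_i^*(\tau)\ge v_{it}=p_t(\sigma)\,u_i^*(\sigma)$.
This is the second inequality.
Taking $\tau=\sigma-1$ gives the first one when $\sigma>t$.
When $\sigma=t$, its right-hand side is zero.
\end{proof}

\subsection{Online Algorithms}

After seeing item $\tau$, an online algorithm chooses an allocation $\vec x(\tau)$ of the first $\tau$ items.
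Let $u_i(\tau)$ be agent $i$'s utility in it.

\begin{definition}
An algorithm is \emph{$\Gamma$-competitive} if at every time $\tau$ the Nash welfare of $\vec x(\tau)$ is at least $1/\Gamma$ times that of $\vec x^*(\tau)$.
It is \emph{individually $\Gamma$-competitive} if $u_i(\tau)\ge u_i^*(\tau)/\Gamma$ for every agent $i$ and time $\tau$.
\end{definition}

The second property implies the first.
Giving each agent a $\frac1N$ share of every item is individually $N$-competitive.

\begin{definition}
The \emph{recourse of item $t$} is the total amount of it that is taken away from agents:
\[
    R_t=\sum_{\tau=t+1}^{T}\sum_{i=1}^N\max\big\{x_{it}(\tau-1)-x_{it}(\tau),\,0\big\}~.
\]
The \emph{amortized recourse} is $\frac1T\sum_t R_t$.
\end{definition}

In the model \emph{with recourse}, our algorithm keeps every item fully allocated from its arrival on.
In the model \emph{with deferral}, items may be partly unallocated, but $R_t=0$ for all $t$.

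\paragraph{Randomization.}
Suppose that a randomized algorithm meets its guarantees in expectation.
Replace each of its allocations by the expected allocation.
Utilities are linear, the Nash welfare is concave, and the recourse is convex, so the resulting deterministic algorithm meets the same guarantees.
It therefore suffices to prove lower bounds for deterministic algorithms.

\subsection{Trimmed Bundles}

The price of an item may fall without bound, and we cannot afford to keep moving it.
We therefore discard the least valuable part of each optimal bundle.

\begin{definition}
Fix $0<\eta<1$.
The \emph{trimmed bundle} $\hat{\vec x}_i(\sigma)$ is obtained from $\vec x_i^*(\sigma)$ by removing portions of items, in increasing order of $v_{it}$, until their total value to agent $i$ is exactly $\eta\,u_i^*(\sigma)$.
\end{definition}

The trimmed bundle has value $(1-\eta)u^*_i(\sigma)$.
If it still contains part of item $t$, then all the removed portions come from items of value at most $v_{it}$.
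That is,
\begin{equation}
\label{eq:trim}
    \hat x_{it}(\sigma)>0
    \quad\Longrightarrow\quad
    \eta\,u_i^*(\sigma)\le\sum_{s\le T\,:\,v_{is}\le v_{it}}v_{is}~.
\end{equation}

At time $\sigma$, our algorithms give agent $i$ at most a fixed multiple of $(1-\rho_i(\sigma))\,\hat{\vec x}_i(\sigma)$.
Define
\[
    g_{it}=\sum_{\sigma=t}^T\big(1-\rho_i(\sigma)\big)\,\hat x_{it}(\sigma)~.
\]
The next two lemmas bound these amounts for each item and for each agent.

\begin{lemma}
\label{lem:item}
For every item $t$, we have $\sum_i g_{it}\le1+\ln(NT/\eta)$.
\end{lemma}

\begin{proof}
If $\hat x_{it}(\sigma)>0$, then Eqn.~\eqref{eq:trim} gives $\eta\,u_i^*(\sigma)\le Tv_{it}$, and so $p_t(\sigma)\ge\eta/T$.
Let $\sigma^*$ be the last time at which the price of $t$ is at least $\eta/T$.
If there is no such time, the sum is zero.
Otherwise, Lemma~\ref{lem:holder} and $\sum_i\hat x_{it}(\sigma)\le1$ give
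\[
    \sum_i g_{it}
    \le\sum_{\sigma=t}^{\sigma^*}\Big(1-\frac{p_t(\sigma)}{p_t(\sigma-1)}\Big)
    \le1+\sum_{\sigma=t+1}^{\sigma^*}\ln\frac{p_t(\sigma-1)}{p_t(\sigma)}
    =1+\ln\frac{p_t(t)}{p_t(\sigma^*)}~.
\]
Finally, $p_t(t)\le N$ by Lemma~\ref{lem:eg}.
\end{proof}

\begin{lemma}
\label{lem:agent}
For every agent $i$, we have $\sum_t g_{it}\le T\big(4+\ln(1/\eta)\big)$.
\end{lemma}

\begin{proof}
For an integer $c$, let class $c$ consist of the items with $2^c\le v_{it}<2^{c+1}$, and let $n_c$ be its size.
Let $S_c$ be agent $i$'s total value for the items with $v_{it}<2^{c+1}$.
Fix a non-empty class $c$, and note that $S_c\ge n_c2^c$.

The amount of class $c$ in $\hat{\vec x}_i(\sigma)$ is at most $\min\{n_c,\,2^{-c}u_i^*(\sigma)\}$.
By Eqn.~\eqref{eq:trim}, it is zero unless $u_i^*(\sigma)\le S_c/\eta$.
Multiplying this amount by $1-\rho_i(\sigma)$ gives at most
\[
    \big(u_i^*(\sigma)-u_i^*(\sigma-1)\big)\min\Big\{\frac{n_c}{u_i^*(\sigma)},\,2^{-c}\Big\}
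    \le\int_{u_i^*(\sigma-1)}^{u_i^*(\sigma)}\min\Big\{\frac{n_c}{u},\,2^{-c}\Big\}\,\mathrm du~.
\]
Summing over $\sigma$, class $c$ contributes at most
\[
    \int_0^{S_c/\eta}\min\Big\{\frac{n_c}{u},\,2^{-c}\Big\}\,\mathrm du
    =n_c\Big(1+\ln\frac{S_c}{\eta\,n_c2^c}\Big)
    \le n_c\ln\frac1\eta+\frac{S_c}{2^c}~,
\]
where we used $1+\ln z\le z$.
An item of class $c'$ contributes less than $2^{c'+1}\sum_{c\ge c'}2^{-c}=4$ to $\sum_cS_c/2^c$.
Since $\sum_cn_c\le T$, the lemma follows.
\end{proof}

\section{Allocation with Deferral}
\label{sec:deferral}

We begin with deferral, because the algorithm is the simpler of the two.
Section~\ref{sec:known} assumes that a bound on the number of items is given, and Section~\ref{sec:guess} removes this assumption.

\subsection{Algorithm with a Known Bound on the Number of Items}
\label{sec:known}

Whenever an agent's optimal utility grows, we release from stock a scaled copy of its current trimmed bundle.
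The scale is chosen so that the agent receives a fixed fraction of the growth.
See Algorithm~\ref{alg:deferral}.

\begin{algorithm}[ht]
\caption{\textbf{Pay for Growth} (for at most $T$ items)}
\label{alg:deferral}
Let $\eta=\frac12$ and $H=1+\ln(2NT)$, and start with empty bundles.\\
\For{\textrm{each time} $\tau$}{
    Compute $\vec x^*(\tau)$ and the trimmed bundles.\\
    Let $\vec x_i(\tau)=\vec x_i(\tau-1)+\frac{1-\rho_i(\tau)}{H}\,\hat{\vec x}_i(\tau)$ for every agent $i$.
}
\end{algorithm}

\begin{theorem}
\label{thm:deferral}
Algorithm~\ref{alg:deferral} is feasible, never takes anything back, and is individually $2\big(1+\ln(2NT)\big)$-competitive.
\end{theorem}

\begin{proof}
Bundles only grow.
The total amount of item $t$ handed out is $\frac1H\sum_ig_{it}$, which is at most $1$ by Lemma~\ref{lem:item}.
At time $\tau$, agent $i$'s utility increases by
\[
    \frac{1-\rho_i(\tau)}{H}\cdot\frac{u_i^*(\tau)}2=\frac{u_i^*(\tau)-u_i^*(\tau-1)}{2H}~.
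\]
Therefore $u_i(\tau)=u_i^*(\tau)/(2H)$.
\end{proof}

\subsection{Guessing the Number of Items}
\label{sec:guess}

We use the doubly exponential guesses of Huang, Li, Shu, and Wei~\cite{HLSW23}.
For each $j\ge0$, reserve a $\frac1{(j+1)(j+2)}$ share of every item.
On this share, run Algorithm~\ref{alg:deferral} with the bound $T_j=2^{2^j}$, and stop handing out items after time $T_j$.

\begin{theorem}
\label{thm:guess}
Without any bound on $T$, this algorithm gives every agent $i$ utility at least $u_i^*(\tau)/\Gamma_\tau$ at every time $\tau$, where $\Gamma_\tau=O\big(\log(2N\tau)\,(\log\log4\tau)^2\big)$.
\end{theorem}

\begin{proof}
The shares sum to $1$.
At time $\tau$, take the smallest $j$ with $T_j\ge\tau$.
Then $T_j\le2\tau^2$ and $j+2=O(\log\log4\tau)$.
Apply Theorem~\ref{thm:deferral} to the $j$-th share.
\end{proof}

\section{Allocation with Recourse}
\label{sec:recourse}

Algorithm~\ref{alg:deferral} loses a logarithmic factor because agents keep bundles that they have long outgrown.
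Section~\ref{sec:divisible} takes these bundles back at a rate that we can tune, which gives the main theorem.
Section~\ref{sec:indivisible} then treats indivisible items.

\subsection{Divisible Items}
\label{sec:divisible}

Each agent $i$ has a \emph{core bundle} $\vec y_i(\tau)$.
When its optimal utility grows, it keeps a $\rho_i(\tau)^k$ fraction of its core bundle and receives a multiple of its current trimmed bundle.
A larger exponent $k$ follows the optimum more closely, at the cost of more recourse.
Whatever lies outside the core bundles is split equally.
See Algorithm~\ref{alg:recourse}.

\begin{algorithm}[ht]
\caption{\textbf{Forget and Refill} (with parameter $\gamma>0$)}
\label{alg:recourse}
Let $k=\frac2\gamma$ and $\eta=\frac{\gamma}{2+2\gamma}$, and start with empty core bundles.\\
\For{\textrm{each time} $\tau$}{
    Compute $\vec x^*(\tau)$ and the trimmed bundles.\\
    For every agent $i$, let $w_i(\tau)=\frac{k}{k+1}\big(1-\rho_i(\tau)^{k+1}\big)$ and
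    \[
        \vec y_i(\tau)=\rho_i(\tau)^k\,\vec y_i(\tau-1)+w_i(\tau)\,\hat{\vec x}_i(\tau)~.
    \]\\
    Let $x_{it}(\tau)=y_{it}(\tau)+\frac1N\big(1-\sum_jy_{jt}(\tau)\big)$ for every agent $i$ and item $t\le\tau$.
}
\end{algorithm}

\begin{theorem}
\label{thm:recourse}
For any $\gamma>0$ and any instance, Algorithm~\ref{alg:recourse} maintains a feasible allocation with the following properties, where $\eta=\frac\gamma{2+2\gamma}$.
\begin{enumerate}
\item It is individually $(1+\gamma)$-competitive.
\item It is envy-free up to a factor $1+\gamma$. That is, $\vec v_i\cdot\vec x_j(\tau)\le(1+\gamma)\,u_i(\tau)$ for all $i$, $j$, and $\tau$.
\item The recourse of every item is at most $\frac4\gamma\big(1+\ln\frac{NT}\eta\big)$.
\item The amortized recourse is at most $\frac{4N}\gamma\big(4+\ln\frac1\eta\big)$.
\end{enumerate}
\end{theorem}

It is helpful to compare the algorithm with the set-aside algorithms of~\cite{BGGJ22,HLSW23}.
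They also combine an equal share with a part that depends on the values.
There, the equal share guarantees each agent some future utility, and a greedy rule relies on this guarantee.
Here, the equal share only disposes of leftovers, and no estimate of future utility is made.

We need two bounds on the weights:
\begin{equation}
\label{eq:weights}
    w_i(\tau)\le1-\rho_i(\tau)^k
    \qquad\text{and}\qquad
    w_i(\tau)\le k\big(1-\rho_i(\tau)\big)~.
\end{equation}
The first rearranges to $(k+1)\rho^k\le1+k\rho^{k+1}$, which is the weighted AM-GM inequality.
The second follows from Bernoulli's inequality $1-\rho^{k+1}\le(k+1)(1-\rho)$.

The main step is to show that the core bundles fit together.

\begin{lemma}
\label{lem:feasible}
For every item $t$ and time $\tau\ge t$, we have $\sum_iy_{it}(\tau)\le1$.
\end{lemma}

\begin{proof}
For an active agent $i$, unrolling the update gives
\[
    y_{it}(\tau)=\sum_{\sigma=t}^\tau w_i(\sigma)\Big(\frac{u_i^*(\sigma)}{u_i^*(\tau)}\Big)^k\,\hat x_{it}(\sigma)~.
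\]
If $\hat x_{it}(\sigma)>0$, then Eqn.~\eqref{eq:weights} and the two inequalities of Lemma~\ref{lem:holder} give
\begin{align*}
    w_i(\sigma)\Big(\frac{u_i^*(\sigma)}{u_i^*(\tau)}\Big)^k
    &\le\bigg(1-\Big(\frac{p_t(\sigma)}{p_t(\sigma-1)}\Big)^k\bigg)\Big(\frac{p_t(\tau)}{p_t(\sigma)}\Big)^k\\
    &=\Big(\frac{p_t(\tau)}{p_t(\sigma)}\Big)^k-\Big(\frac{p_t(\tau)}{p_t(\sigma-1)}\Big)^k~.
\end{align*}
The last expression is non-negative and does not depend on $i$.
Since $\sum_i\hat x_{it}(\sigma)\le1$, we conclude that
\[
    \sum_iy_{it}(\tau)\le\sum_{\sigma=t}^\tau\bigg[\Big(\frac{p_t(\tau)}{p_t(\sigma)}\Big)^k-\Big(\frac{p_t(\tau)}{p_t(\sigma-1)}\Big)^k\bigg]=1~.
    \qedhere
\]
\end{proof}

Next, each core bundle is valuable to its owner and has a low price.

\begin{lemma}
\label{lem:core}
For every agent $i$ and time $\tau$, we have $\vec v_i\cdot\vec y_i(\tau)=\frac{u_i^*(\tau)}{1+\gamma}$ and $\vec p(\tau)\cdot\vec y_i(\tau)\le1$.
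\end{lemma}

\begin{proof}
Both claims are trivial for an inactive agent.
For an active agent we use induction on $\tau$, and write $\rho=\rho_i(\tau)$.
The parameters satisfy $\frac k{k+1}(1-\eta)=\frac1{1+\gamma}$.
Hence
\[
    \vec v_i\cdot\vec y_i(\tau)
    =\rho^k\,\frac{u_i^*(\tau-1)}{1+\gamma}+\big(1-\rho^{k+1}\big)\frac{u_i^*(\tau)}{1+\gamma}
    =\frac{u_i^*(\tau)}{1+\gamma}~.
\]
At the prices $\vec p(\tau)$, the bundle $\vec y_i(\tau-1)$ costs at most $1$, by the induction hypothesis and Lemma~\ref{lem:monotone}.
So does $\hat{\vec x}_i(\tau)$, by Lemma~\ref{lem:eg}.
Therefore $\vec y_i(\tau)$ costs at most $\rho^k+w_i(\tau)$, which is at most $1$ by Eqn.~\eqref{eq:weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recourse}]
By Lemma~\ref{lem:feasible}, the equal share is non-negative, so the allocation is feasible.
The first property then follows from Lemma~\ref{lem:core}.

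For the second property, the definition of prices gives $v_{it}\le p_t(\tau)u_i^*(\tau)$ for every item $t\le\tau$.
By Lemma~\ref{lem:core},
\[
    \vec v_i\cdot\vec y_j(\tau)\le u_i^*(\tau)\;\vec p(\tau)\cdot\vec y_j(\tau)\le u_i^*(\tau)=(1+\gamma)\,\vec v_i\cdot\vec y_i(\tau)~.
\]
Adding the same equal share to both bundles preserves this inequality.

It remains to bound the recourse.
By Eqn.~\eqref{eq:weights}, the increases of $y_{it}$ over the whole run add up to at most $k\,g_{it}$.
Since $y_{it}$ starts at zero and stays non-negative, its decreases also add up to at most $k\,g_{it}$.
The equal shares of item $t$ shrink only when $\sum_jy_{jt}$ grows, and in total by the same amount.
Therefore
\[
    R_t\le2k\sum_ig_{it}=\frac4\gamma\sum_ig_{it}~.
\]
The last two properties follow from Lemmas~\ref{lem:item} and~\ref{lem:agent}, respectively.
\end{proof}

\subsection{Indivisible Items}
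\label{sec:indivisible}

Now suppose that every item must be given to a single agent, so that the recourse counts reassignments.
We keep the fractional optimum $u_i^*(\tau)$ as the benchmark.
Some additive loss is then unavoidable, as one item and two agents show.
Let $v_i^{\max}(\tau)=\max_{t\le\tau}v_{it}$.

\begin{theorem}
\label{thm:indivisible}
For any $0<\varepsilon\le1$, there is a deterministic online algorithm for indivisible items with amortized recourse $O\big(\varepsilon^{-2}\log^2(2NT/\varepsilon)\big)$ such that, for every agent $i$ and time $\tau$,
\[
    u_i(\tau)\ge\frac{u_i^*(\tau)}{(1+\varepsilon)^3}-\frac{4\,v_i^{\max}(\tau)}{\varepsilon}~.
\]
\end{theorem}

In particular, the algorithm is within a factor $1+O(\varepsilon)$ of the optimal Nash welfare whenever $v_i^{\max}(\tau)\le\varepsilon^2u_i^*(\tau)$ for all agents, for sufficiently small $\varepsilon$.

\begin{proof}
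Simulate Algorithm~\ref{alg:recourse} with $\gamma=\varepsilon$, and consider its core bundles.
For an agent $i$ and an integer $c$, let \emph{class} $(i,c)$ consist of the arrived items with $(1+\varepsilon)^c\le v_{it}<(1+\varepsilon)^{c+1}$.
Define
\[
    Y_{ic}=\frac1{1+\varepsilon}\sum_{t\in(i,c)}y_{it}(\tau)~.
\]
Each class has an integer \emph{quota} $d_{ic}$, initially zero.
At each time, we move the quota to the nearest integer in $[Y_{ic}-2,\,Y_{ic}]$.
It stays non-negative.
Every class reserves exactly $d_{ic}$ of its items, and no item is reserved twice.
A reserved item belongs to the agent of its class.
Other items stay where they are, and a new item initially goes to an arbitrary agent.

\medskip\noindent\emph{Maintaining the reservations.}
At each time, we first release items from the classes whose quotas decrease.
Then we raise the other quotas one unit at a time.
For any set $Q$ of classes, let $d(Q)$ be their total quota.
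By Lemma~\ref{lem:feasible} and $d_{ic}\le Y_{ic}$, these classes together contain at least $(1+\varepsilon)\,d(Q)$ distinct items.

Let $Q_1$ consist of the class whose quota was just raised, so that $d(Q_1)\ge1$.
Let $Q_{\ell+1}$ consist of $Q_\ell$ and all classes that reserve an item contained in a class of $Q_\ell$.
If all items contained in the classes of $Q_\ell$ are reserved, then $d(Q_{\ell+1})\ge(1+\varepsilon)\,d(Q_\ell)$.
The total quota is at most $T$, so we reach an unreserved item for some $\ell\le1+\log_{1+\varepsilon}T$.
Shifting the reservations along the path to this item meets the new quota and moves at most $\ell$ items.

\medskip\noindent\emph{Recourse.}
We have $Y_{ic}-d_{ic}<1$ at the start and right after each decrease of $d_{ic}$, and $Y_{ic}-d_{ic}>1$ right after each increase.
Consider a period from the start, or from a decrease, to the last increase before the next decrease (or before the end).
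In this period $d_{ic}$ rises by less than $Y_{ic}$ does.
Hence the number of unit increases of all quotas is at most the total increase of all the $Y_{ic}$, which is at most $k\sum_{i,t}g_{it}$.
By Lemma~\ref{lem:item}, this is $O\big(T\varepsilon^{-1}\log(2NT/\varepsilon)\big)$.
Multiplying by the path length gives the stated bound.

\medskip\noindent\emph{Utility.}
Summing over all integers $c$ with $(1+\varepsilon)^c\le v_i^{\max}(\tau)$, we get
\[
    u_i(\tau)\ge\sum_c(Y_{ic}-2)(1+\varepsilon)^c
    \ge\frac{\vec v_i\cdot\vec y_i(\tau)}{(1+\varepsilon)^2}-\frac{2(1+\varepsilon)}{\varepsilon}\,v_i^{\max}(\tau)~.
\]
Lemma~\ref{lem:core} completes the proof.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We first record that predictions alone cannot give good individual guarantees.
The argument adapts the $\Omega(\sqrt N)$ lower bound of Barman, Khan, and Maiti~\cite{BKM22} for the egalitarian welfare.

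\begin{lemma}
\label{lem:sqrt}
Let $N=n^2$.
An algorithm that allocates immediately and irrevocably cannot be individually $\Gamma$-competitive for $\Gamma<n/2$, even if it knows that every agent's total value is $1$.
\end{lemma}

\begin{proof}
Split the agents into $n$ groups of size $n$.
For each group, release an item worth $\frac12$ to its members and nothing to the others, and mark a member who receives at most $\frac1n$ of it.
For each unmarked agent, release an item worth $\frac12$ to that agent alone.
Finally, release one item worth $\frac12$ to each marked agent.
Some marked agent ends with utility at most $\frac1n$.

In the optimal allocation, every unmarked agent has utility at least $\frac12$.
A marked agent with utility below $\frac12$ would receive the whole of its group's item by Lemma~\ref{lem:eg}, which is a contradiction.
\end{proof}

The remaining lower bounds use fixed instances.
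They hold even if the algorithm knows the instance in advance, and even if it may leave items unallocated.

In the first instance, the agents' values grow at different exponential rates.
Agents in group $j$ care only about roughly the last $2^j$ items.
As an item ages, it is needed by each group in turn.

\begin{theorem}
\label{thm:lower-nash}
Let $T\ge4$ and $L=\min\{N,\lfloor\log_2T\rfloor-1\}$.
There is an instance on which every $\Gamma$-competitive algorithm has amortized recourse at least $\frac{L}{32\Gamma}-1$.
\end{theorem}

\begin{proof}
Split the agents into groups $1,\dots,L$ of sizes $1\le n_j\le2N/L$.
An agent in group $j$ has value $2^{t/2^j}$ for item $t$.

Consider a time $\tau\ge2^L$.
There are at least $T/2$ such times.
One feasible allocation splits the items with $2^{j-1}\le\tau-t<2^j$ equally within group $j$.
It gives each agent $i$ of this group utility at least
\[
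    b_i(\tau)=\frac{2^{j-2}}{n_j}\cdot2^{\tau/2^j}~.
\]
The geometric mean of the ratios $u_i(\tau)/b_i(\tau)$ is therefore at least $1/\Gamma$.
By the AM-GM inequality,
\begin{equation}
\label{eq:demand}
    \sum_{\tau=2^L}^T\sum_{i=1}^N\frac{u_i(\tau)}{b_i(\tau)}\ge\frac T2\cdot\frac N\Gamma~.
\end{equation}

Let $h_{it}=\max_\tau x_{it}(\tau)$.
Since $1-2^{-z}\ge z/2$ for $0\le z\le1$, we have $\sum_{d\ge0}2^{-d/2^j}\le2^{j+1}$.
Thus, for an agent $i$ in group $j$,
\[
    \sum_{\tau=2^L}^T\frac{u_i(\tau)}{b_i(\tau)}
    \le\frac{n_j}{2^{j-2}}\sum_th_{it}\sum_{\tau\ge t}2^{-(\tau-t)/2^j}
    \le8n_j\sum_th_{it}
    \le\frac{16N}L\sum_th_{it}~.
\]
Together with Eqn.~\eqref{eq:demand}, this gives $\sum_{i,t}h_{it}\ge\frac{TL}{32\Gamma}$.
On the other hand, $h_{it}$ is at most $x_{it}(T)$ plus the total amount of item $t$ taken from agent $i$.
Hence $\sum_ih_{it}\le1+R_t$, and the theorem follows.
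\end{proof}

Next we show that the factor $1/\gamma$ is necessary for the individual guarantee.
The instance repeats Example~\ref{ex:flip} on nested blocks of items.

\paragraph{The Instance.}
Suppose that $N\ge2$ and $\frac4T\le\gamma\le\frac1{24}$.
Define
\[
    L=\min\Big\{\Big\lfloor\frac N2\Big\rfloor,\lfloor\log_4(\gamma T)\rfloor\Big\},\quad
    W=\Big\lfloor\frac1{24\gamma}\Big\rfloor,\quad
    m=\Big\lfloor\frac{T}{9\cdot4^{L-1}}\Big\rfloor,\quad
    M=4^{L+1}~.
\]
Then $L\ge1$ and $m\ge W\ge1$.
Each level $1\le j\le L$ has two agents $A_j$ and $B_j$, and any other agents value nothing.

There are $S=m4^{L-1}$ \emph{shared} items.
At level $j$ we partition them into consecutive \emph{blocks} of $n_j=m4^{j-1}$ items.
Both agents of level $j$ have value $M^q/n_j$ for each item of the $q$-th block of that level, so this block is worth $M^q$ to them.
There are also \emph{private} items, each valued by a single agent.
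An agent's \emph{wealth} is the total value of its private items so far.
To raise an agent's wealth, we release one private item of the appropriate value.

We first raise the wealth of each of the $2L$ agents to $WM$.
Then the shared items arrive in order.
When the $q$-th block of level $j$ is complete, we play the following \emph{game} before continuing.
If several blocks end together, we play their games in increasing order of level.
\begin{enumerate}
\item In steps $f=1,\dots,2W$, raise the wealth of one agent to $(W+f)M^q$. This agent is $B_j$ when $f$ is odd and $A_j$ when $f$ is even. The other one, whom we call the \emph{poorer} agent, has wealth $(W+f-1)M^q$.
\item Raise the wealth of both agents to $WM^{q+1}$.
\end{enumerate}

There are fewer than $\frac43\cdot4^{L-1}$ games, and each uses $2W+2\le4m$ private items.
The number of items is therefore at most $S+2L+\frac{16}3S\le9S\le T$.
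We add worthless items at the end to reach exactly $T$.
Note that $S\ge T/18$.

\begin{lemma}
\label{lem:game}
After each step of a game, an individually $(1+\gamma)$-competitive algorithm gives at least $\frac34$ of the game's block to the poorer agent.
\end{lemma}

\begin{proof}
Consider step $f$ of the game for the $q$-th block of level $j$, and let $a$ be the poorer agent.
We omit the time from the notation.
We first claim that for every item $t$ in the block and every other active agent $i$,
\begin{equation}
\label{eq:bids}
    \frac{v_{it}}{u_i^*}\le\frac1{(W+f)\,n_j}~.
\end{equation}
Every agent's optimal utility is at least its wealth.
This gives the claim for the other agent of level $j$.
For an agent of level $j'\ne j$, let $t$ belong to the $q'$-th block of that level.
If $j'>j$, the game for that block has not started, so the agent has wealth $WM^{q'}$.
The ratio is then at most $1/(Wn_{j'})\le1/(4Wn_j)$.
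If $j'<j$, the game for that block is over, so the agent has wealth at least $WM^{q'+1}$.
The ratio is then at most $1/(MWn_{j'})\le1/(4Wn_j)$.
Since $W+f\le3W$, the claim follows.

Suppose that $u_a^*<(W+f)M^q$.
Then $v_{at}/u_a^*$ strictly exceeds the right-hand side of Eqn.~\eqref{eq:bids}, so agent $a$ receives the whole block by Lemma~\ref{lem:eg}.
With its private items, this gives utility at least $(W+f)M^q$, a contradiction.
Therefore the algorithm must ensure
\[
    u_a\ge\frac{(W+f)M^q}{1+\gamma}\ge(W+f-3W\gamma)M^q\ge\Big(W+f-\frac18\Big)M^q~.
\]
Agent $a$'s private items contribute at most $(W+f-1)M^q$.
The earlier blocks of level $j$ contribute at most $M^q/(M-1)\le M^q/8$.
The remaining $\frac34M^q$ must come from the current block.
\end{proof}

\begin{theorem}
\label{thm:lower-individual}
For $N\ge2$ and $\frac4T\le\gamma\le\frac1{24}$, every individually $(1+\gamma)$-competitive algorithm has amortized recourse $\Omega\big(\frac1\gamma\min\{N,\log(\gamma T)\}\big)$ on the above instance.
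\end{theorem}

\begin{proof}
The two agents alternate as the poorer one.
By Lemma~\ref{lem:game}, each step of a level-$j$ game after the first takes at least $n_j/2$ units away from an agent.
There are $2W-1\ge W$ such steps per game and $S/n_j$ games at level $j$, and all steps take place at different times.
The total recourse is therefore at least $LSW/2\ge LWT/36$.
Finally, $W\ge\frac1{48\gamma}$.
\end{proof}

Combining the upper and lower bounds gives the characterization announced in the introduction.

\begin{corollary}
\label{cor:tight}
Let $T\ge N\ge2$ and $\Lambda=\min\{N,\log T\}$.
\begin{enumerate}
\item With amortized recourse $r\ge1$, the optimal competitive ratio is $\Theta(1+\Lambda/r)$.
\item With deferral and known $T$, the optimal competitive ratio is $\Theta(\Lambda)$.
\item If $\log T\le N$ and $\gamma\ge T^{-1/2}$, then the least amortized recourse $r$ of an individually $(1+\gamma)$-competitive algorithm satisfies $1+r=\Theta(1+\log T/\gamma)$.
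\end{enumerate}
The first two statements hold for both the Nash welfare and the individual guarantee.
\end{corollary}

\begin{proof}
We may assume that $T\ge4$, since the claims are trivial for bounded $T$.
For $\gamma\ge1$ we have $\eta\ge\frac14$, so Theorem~\ref{thm:recourse} gives amortized recourse $O(\Lambda/\gamma)$.
Choosing $\gamma=1+C\Lambda/r$ for a large constant $C$ proves the upper bound in the first statement.
Theorem~\ref{thm:lower-nash} gives $\Gamma=\Omega(\Lambda/(1+r))$, which proves the lower bounds in the first two statements.
The upper bound in the second is the better of Theorem~\ref{thm:deferral} and equal splitting.

In the third statement, the upper bound is Theorem~\ref{thm:recourse} with $\ln(1/\eta)=O(\log T)$.
The lower bound is Theorem~\ref{thm:lower-individual} for $\gamma\le\frac1{24}$, and Theorem~\ref{thm:lower-nash} for larger $\gamma$.
\end{proof}

\section{Conclusion}

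Logarithmic recourse is enough to follow the Nash welfare maximizing allocation, agent by agent, on every instance and without predictions.
The tradeoff with the competitive ratio is optimal up to constant factors in the ranges of Corollary~\ref{cor:tight}.

Some questions remain.
If only the Nash welfare has to be within a factor $1+\gamma$ of the optimum, we do not know the best dependence of the recourse on $\gamma$ as $\gamma\to0$.
We have also not determined the tradeoff for amortized recourse below $1$, or whether indivisible items need the second logarithmic factor.
Finally, our analysis uses only monotone prices and the two inequalities of Lemma~\ref{lem:holder}, and it would be interesting to find analogues for non-additive utilities.

\end{document}
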